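# A universal limit law for the barcodes of sparse random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the barcode of grounded persistent path homology (GrPPH) for sparse random digraphs with prescribed degrees and independent edge weights. After an explicit affine change of variable, the death times follow the law with density $e^x$ on $(-\infty,0]$. This law does not depend on the degree distribution, the (non-arithmetic) weight distribution or the coefficient field. It also governs persistent path homology, the grounded directed flag complex and, for undirected graphs, the Vietoris–Rips barcode and the lengths in a minimum cycle basis. All of these results follow from one theorem: up to $o(n)$ exceptions, the short circuits of a sparse random graph remain linearly independent until they span the cycle space.

## 1 Introduction

A weighted digraph carries a shortest-path quasimetric, and persistent homology turns this quasimetric into a barcode. Building on persistent path homology (PPH) [11], Chaplin, Harrington and Tillmann [9] introduced GrPPH, which has one bar $[0,t_i)$ for each independent circuit. They proved that it is stable and that its features have circuit representatives.

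To decide whether an observed barcode is remarkable, one must also know the barcode of a network with no special structure. The standard null model keeps the degrees, wires the edges at random and draws the weights independently. For this model, we ask

- (a) at what scale the features die;
- (b) how the death times are distributed around that scale;
- (c) which subgraphs represent the features; and
- (d) whether the answers depend on the coefficient field.

Already (a) is not obvious. In an unweighted random $d$-regular graph, the circuits with at most $\log_{d-1}n$ edges are too few to span the cycle space, while a breadth-first tree only guarantees a basis with lengths up to $(2+o(1))\log_{d-1}n$. Local structure and spectral expansion do not determine the answer. The bipartite Ramanujan graphs of [21] have the same local limit and an optimal spectral gap, but their girth is at least $(\frac43-o(1))\log_{d-1}n$. We shall see that the random graph behaves differently.

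Limit theorems for barcodes are known for random point clouds [17], where Bobrowski and Skraba found a universality phenomenon [7]. They are also known for random simplicial complexes; see Linial and Peled [20] and, most recently, Hino and Kanazawa [16]. Those results concern locally defined cells, whereas the relations here have about $\log n$ edges. Chaplin [8] studied the first path homology of unweighted random digraphs. The span of circuits of a fixed length in denser random graphs is studied in [3, 13]. For sparse graphs, short circuits are counted in [22], and typical distances are described in [5]. Barcodes are related to minimum cycle bases in [14, 23, 24]. To our knowledge, no limit law was previously known for any of the barcodes below.

### 1.1 Contributions and outline

In Section 2 we define the directed and undirected configuration models. The degrees have a bounded moment of order above $2$, and in the directed model there are $o(n)$ sources and sinks. Let $\nu>1$ be the limiting mean number of ways to continue a path beyond a random edge. For a random edge weight $w$, define $\alpha>0$, $\bar w$ and $\theta$ by
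$$\nu\,\mathbb E e^{-\alpha w}=1,\qquad \bar w=\nu\,\mathbb E[we^{-\alpha w}],\qquad \theta=1-\nu\,\mathbb E e^{-2\alpha w}.$$
In the directed model, let $D^\pm$ be the limiting out- and in-degree, put $\sigma^\pm=\mathbb E[D^\pm(D^\pm-1)]/\mathbb E D^\pm$, and set
$$c_4=\frac{\sigma^+\sigma^-\theta^2}{2\nu^2(\alpha\bar w)^4},\qquad c_3=\frac{\sigma^+\sigma^-\theta}{\nu^2(\alpha\bar w)^3}.$$
Throughout, $n$ is the number of vertices and $r$ is the circuit rank. Our main result answers (a), (b) and (d).

**Theorem 1.1 (Universality).** *Let $G$ be a uniformly random simple digraph or graph whose degrees satisfy Assumption 2.1. Give it independent weights from a fixed non-arithmetic law on $(0,\infty)$. Let $(t_i)$, $a$ and $b_n$ be as in any row of the table.*

| Model | The numbers $t_i$ | $a$ | $b_n$ |
|---|---|---|---|
| directed | death times in GrPPH, or in degree one PPH | $4\alpha$ | $\log(r/c_4)$ |
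| directed | death times in grounded directed flag homology | $3\alpha$ | $\log(r/c_3)$ |
| undirected | death times in degree one Vietoris–Rips homology | $3\alpha$ | $\log(2r\log n)$ |
| undirected | lengths in a minimum cycle basis | $\alpha$ | $\log(2r\log n)$ |

*Then, with the first supremum taken over all coefficient fields,*
$$\sup_{\mathbb F}\ \sup_{x\in\mathbb R\cup\{\infty\}}\left|\frac1r\,\#\{i: at_i-b_n\le x\}-\min(1,e^x)\right|\longrightarrow0\quad\text{in probability.}$$

In Section 3 we express these barcodes through the spans of certain families of circuits. In a digraph, the relevant circuits are the *bigons*, which consist of two internally disjoint directed paths with common ends. We call a circuit *admissible* if it is a bigon in the directed model, or any circuit in the undirected model. Section 4 is devoted to the following theorem, which holds for every weight law on $(0,\infty)$, including unit weights.

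**Theorem 1.2 (General position).** *Suppose Assumption 2.1 holds, and fix $A\ge0$. Select admissible circuits of length at most $(\log n+A\log\log n)/\alpha$ by any rule which inspects only the circuit itself. If $N$ circuits are selected, then*
$$\sup_{\mathbb F}\big|\dim_{\mathbb F}\operatorname{span}\{\text{selected circuits}\}-\min(N,r)\big|=o_{\mathbb P}(n).$$

In Section 5 we count circuits, deduce Theorem 1.1 and answer (c). The filling time of a bigon is defined in Definition 3.1.

**Theorem 1.3 (Representatives).** *Under the hypotheses of Theorem 1.1, over every field,*

- *(a) GrPPH has a persistence basis containing all but $o_{\mathbb P}(n)$ of the $r$ bigons with the smallest filling times; and*
- *(b) in the undirected model, every minimum cycle basis contains all but $o_{\mathbb P}(n)$ of the $r$ shortest circuits.*

Section 6 contains examples, and Appendix A treats the directed flag complex. The theorems describe all but $o(n)$ bars; they make no claim about the longest bar.

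The proof uses switchings, as in [22], and the branching process and renewal methods of first passage percolation [5]. The step of discarding a small subspace in order to remove dependencies is in the spirit of the pinning lemma of [12]. Unlike the matrices studied there, ours has overlapping rows which are all determined by one graph.

## 2 Background

### 2.1 Graphs and circuits

Graphs and digraphs may have loops and multiple edges unless they are called simple. A simple digraph may contain both $ab$ and $ba$. Paths and circuits do not repeat vertices, but walks may. The *length* $w(P)$ of a walk is its total weight.

In a digraph, a path or circuit may use edges in either direction. A vertex at which the direction changes is a *corner*. Thus a bigon is a circuit with two corners, and we call its two directed paths its *sides*.

Fix a field $\mathbb F$ and an orientation of each edge. Let $C_1(G)$ be the vector space with basis $E(G)$, and let $Z_1(G)$ be the cycle space, so that $r=\dim Z_1(G)$. We identify an oriented walk with its chain. A *minimum cycle basis* is a basis of $Z_1(G)$ consisting of circuits, with least total length. By the greedy algorithm for matroids, its members of length at most $t$ form a basis for the span of all circuits of length at most $t$.

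### 2.2 Barcodes

Let $G$ be a simple weighted digraph with shortest-path quasimetric $d$. The digraph $G^t$ has an edge $ab$ whenever $a\ne b$ and $d(a,b)\le t$. The degree two chains of its regular path complex [15] are the combinations $\sum c_{avb}\,avb$ of directed two-edge walks such that $\sum_vc_{avb}=0$ whenever $a\neq b$ and $ab\notin E(G^t)$. Hence the space $B_t$ of degree one boundaries is spanned by
$$av+va,\qquad av+vb-ab,\qquad av+vb-au-ub, \tag{2.1}$$
where all displayed edges lie in $G^t$. Degree one PPH and GrPPH are, respectively,
$$t\mapsto Z_1(G^t)/B_t\qquad\text{and}\qquad t\mapsto Z_1(G\cup G^t)/B_t\qquad(t\ge0).$$
A *persistence basis* for GrPPH is a basis of $Z_1(G)$ whose non-zero images form a basis at every time.

For an undirected graph, $\mathrm{VR}_t$ is the complex whose simplices are the sets of vertices with pairwise distances at most $t$.

### 2.3 The configuration model

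Give each vertex $v\in\{1,\dots,n\}$ a prescribed number $d_v$ of half-edges, with $2m$ half-edges in total.

- In the *undirected model*, the half-edges are matched uniformly at random, and $M:=2m$.
- In the *directed model*, $m$ half-edges are outgoing and $m$ are incoming. The former are matched uniformly to the latter, and $M:=m$.

The edges receive independent weights from a fixed law on $(0,\infty)$. This law is *non-arithmetic* if it is not supported on a set $c\mathbb Z$.

A *turn* is an ordered pair of distinct half-edges at one vertex. In the directed model, the first must be incoming and the second outgoing. Let $M\nu_n$ be the number of turns.

**Assumption 2.1.**

- (a) The degree of a uniform vertex converges in law to $D$, with $\mathbb ED>0$. In the directed model, its pair of out- and in-degrees converges in law to $(D^+,D^-)$, with $D^\pm\ge1$ almost surely.
- (b) For some $\eta\in(0,1]$, we have $\sum_vd_v^{2+\eta}=O(n)$.
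- (c) We have $\nu_n=\nu+o(1/\log n)$, where $\nu>1$.

In the directed model, $\nu>1$ forces $\mathbb ED^\pm>1$ and hence $\sigma^\pm>0$. We use four standard facts.

**(F1)** The graph is simple with probability bounded away from $0$ [10, 18], and is uniform when conditioned on this event. So it suffices to prove our probabilistic estimates without conditioning.

**(F2)** For some $c>0$, we have $r\ge cn$ with high probability. In the directed model, or when $\mathbb P(D=1)=0$, compare $m$ with the number of non-isolated vertices. Otherwise, let $g$ be the generating function of $D$, and let $\zeta\in(0,1)$ solve $g'(\zeta)=\zeta\,\mathbb ED$. By [19], the giant component has $(1-g(\zeta))n+o_{\mathbb P}(n)$ vertices and $\frac12(1-\zeta^2)n\,\mathbb ED+o_{\mathbb P}(n)$ edges. The difference of the main terms is $n\int_\zeta^1(x\,\mathbb ED-g'(x))\,dx>0$.

**(F3)** Any $i$ compatible pairs of half-edges all occur with probability at most $(2e/M)^i$. For $i=O(\log n)$, this probability is $(1+O(i^2/n))M^{-i}$. We call such a set of pairs a *potential* subgraph.

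**(F4)** Suppose that $f(G)$ changes by at most $n^{o(1)}$ when two edges are rewired or one weight is changed. Then $|f-\mathbb Ef|\le n^{3/4}$ with probability at least $1-\exp(-n^{1/3})$. This is the Azuma–Hoeffding inequality; compare [25].

Finally, let $T_i=w_1+\dots+w_i$ be a sum of independent weights. Under the *tilted* law $\hat{\mathbb P}$, the weights are independent and have density $\nu e^{-\alpha w}$ with respect to their original law. Their tilted mean is $\bar w$. For an event $E\subseteq\{T_i\le y\}$ determined by $w_1,\dots,w_i$, we have
$$\nu^i\,\mathbb P(E)\le e^{\alpha y}\,\hat{\mathbb P}(E). \tag{2.2}$$

## 3 Circuit presentations

The two lemmas in this section are deterministic. They follow the approach of [9, §4].

**Definition 3.1.**

- (a) A directed walk is *$t$-splittable* if it is a concatenation of two walks, possibly trivial, each of length at most $t$.
- (b) The *filling time* of a bigon is the least $t$ for which both sides are $t$-splittable.
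- (c) In an undirected graph, a *$t$-triangle* is a circuit which is a concatenation of three walks, possibly trivial, each of length at most $t$.

**Lemma 3.2.** *The GrPPH of a simple weighted digraph is $t\mapsto Z_1(G)/K_t$, where $K_t$ is spanned by*

- *(i) the bigons with filling time at most $t$;*
- *(ii) the directed circuits which are $t$-splittable when read from some vertex; and*
- *(iii) the bigons in which one side is a single edge and the other has length at most $t$.*

*PPH is a submodule, whose codimension at time $t$ is at most $\#\{e:w(e)>t\}$.*

*Proof.* A directed path $v_0\dots v_j$ of length at most $t$ is congruent to the edge $v_0v_j$ modulo $B_t$, by the triangles $v_0v_iv_{i+1}$. For each $ab\in E(G^t)$, choose a shortest path $\pi_{ab}$. Let $\phi:C_1(G\cup G^t)\to C_1(G)$ fix the edges of $G$ and send every other edge $ab$ to $\pi_{ab}$. Then $\phi$ is a retraction, and $x-\phi(x)\in B_t$ for all $x$. So $Z_1(G)$ maps onto GrPPH at time $t$, with kernel $B_t\cap C_1(G)=\phi(B_t)$.

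The listed circuits lie in $B_t$: replace their subpaths of length at most $t$ by edges of $G^t$, and use (2.1).

Conversely, $\phi(ab)$ is congruent to $\pi_{ab}$ modulo circuits of type (iii), for every $ab\in E(G^t)$. By (2.1), it remains to express $P-P'$ through types (i) and (ii), where $P$ and $P'$ are $t$-splittable walks with common ends. We use induction on the total number of edges.

If either walk repeats a vertex, remove a directed circuit occurring as a subwalk. Both this circuit and the remaining walk are $t$-splittable. If both walks are paths and they share an interior vertex, cut both there. Otherwise, the walks coincide or form a bigon of type (i).

For the last statement, note that $\dim Z_1(G\cup G^t)/Z_1(G^t)\le|E(G)\setminus E(G^t)|$. ∎

**Lemma 3.3.** *For a simple weighted graph, let $K_t$ be the span of the $t$-triangles. Then $t\mapsto H_1(\mathrm{VR}_t)$ is a submodule of $t\mapsto Z_1(G)/K_t$, whose codimension at time $t$ is at most $\#\{e:w(e)>t\}$.*

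*Proof.* Let $G_{\le t}$ consist of the edges of weight at most $t$. Retract $C_1(\mathrm{VR}_t)$ onto $C_1(G_{\le t})$ using shortest paths, as above. This identifies $H_1(\mathrm{VR}_t)$ with the quotient of $Z_1(G_{\le t})$ by the closed walks which are concatenations of three walks of length at most $t$.

If such a closed walk visits a vertex twice, cutting it there gives two closed walks of the same kind. This is clear when both visits lie in the same one of the three walks. Otherwise, each part contains at most two of the old break points, and the repeated vertex serves as another. By induction, these closed walks span $K_t$. Hence $H_1(\mathrm{VR}_t)=Z_1(G_{\le t})/K_t$. ∎

## 4 General position of short circuits

Formally, a *rule* assigns to each potential admissible circuit a Borel set of weight vectors. The circuit is *selected* if it occurs in $G$ with weights in that set. The rule may depend on $n$.

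The idea is to cut a selected circuit into many pieces by switchings. In the switched graph, the pieces behave like independent random paths. If the circuit were in the span of the others, each piece would lie, modulo the selected circuits, in a sum of two small subspaces determined by its two ends. We show that this is very unlikely unless the selected circuits already span almost everything.

### 4.1 Preliminaries

**Notation 4.1.** Put $\ell=\log n$ and
$$L=\frac{\ell+A\log\ell}{\alpha},\quad h=k=\lceil\ell^{1/3}\rceil,\quad \Lambda=\exp(\ell^{1/4}),\quad \Delta=\ell^{(A+4)/\eta},\quad \gamma=\bar w/2.$$
Thus every fixed power of $\ell$ is $\Lambda^{o(1)}$, every fixed power of $\Lambda$ is $e^{o(h)}$, and $\Delta^{O(h)}=n^{o(1)}$. We always assume that $n$ is large.

A vertex is *light* if $d_v\le\Delta$, and *heavy* otherwise. Heavy vertices carry $O(n/\Delta)$ half-edges, and $\sum_{v\text{ heavy}}d_v^2=O(n\Delta^{-\eta})$.

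Choose a constant $\vartheta$ with $2e\nu_n\mathbb Ee^{-\vartheta w}\le\frac12$. Then choose $c_0$ so large that
$$\sum_{i>c_0\ell}i(2e\nu_n)^i\,\mathbb P(T_i\le L)\le e^{\vartheta L}\sum_{i>c_0\ell}i2^{-i}=o(1). \tag{4.1}$$
For $i=O(\ell)$, Assumption 2.1(c) gives $(\nu_n/\nu)^i=1+o(1)$.

**Definition 4.2.** An admissible circuit is *typical* if it has between $\ell^{3/4}$ and $c_0\ell$ edges, all its vertices are light, and any $h$ consecutive edges have total weight at least $\gamma h$.

**Lemma 4.3.** *The expected number of admissible circuits of length at most $L$ is at most $n\ell^{O(1)}$. The expected number of these which are not typical is $o(n)$.*

*Proof.* A potential circuit is specified by the pairs of half-edges it uses at successive vertices. So there are $O(i)(M\nu_n)^i$ admissible ones with $i$ edges. By (F3) and (4.1), the range $i>c_0\ell$ contributes $o(1)$. The range $i<\ell^{3/4}$ contributes $n^{o(1)}$.

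By (2.2), the remaining range contributes $O(\ell^2e^{\alpha L})$. Its circuits which are not typical contribute
$$O(\ell^3e^{\alpha L})\big(\Delta^{-\eta}+\hat{\mathbb P}(T_h<\gamma h)\big).$$
This is $o(n)$, since $e^{\alpha L}=n\ell^A$ and Chernoff's bound gives $\hat{\mathbb P}(T_h<\gamma h)=e^{-\Omega(h)}$. ∎

Call a path or circuit *eligible* if it has length at most $L$, at most $c_0\ell$ edges and, in the directed model, at most two corners. An *excursion* from a subgraph $\Gamma$ is a non-trivial path, possibly closed, whose ends lie in $\Gamma$ but whose edges and interior vertices do not.

**Lemma 4.4.** *Let $\Gamma$ be a potential subgraph with $O(\ell)$ vertices, all light, and maximum degree at most $2$. Condition on $\Gamma\subseteq G$ and on the weights of $\Gamma$. Then the expected number of*

- *(a) eligible paths with both ends in $\Gamma$, and eligible circuits meeting $\Gamma$, is at most $\ell^{O(1)}$;*
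- *(b) eligible circuits with at least two excursions is at most $\ell^{O(1)}/n$;*
- *(c) eligible circuits formed by one excursion and a path in $\Gamma$ of length at least $x$ is at most $\ell^{O(1)}e^{-\alpha x}$.*

*Proof.* There are at most $\ell^{O(1)}(M\nu_n)^{i-1}$ potential excursions with $i\le c_0\ell$ edges and at most two corners. Indeed, each end half-edge has $O(\ell\Delta)$ choices, and the corners have $O(\ell^2)$ possible positions.

Consider sequences of $j\ge1$ edge-disjoint such excursions, with at most $c_0\ell$ edges and length at most $y$ in total. A given sequence with $i$ edges occurs with conditional probability $O(M^{-i})$. It has length at most $y$ with probability at most $e^{\alpha y}\nu^{-i}$. So the expected number of sequences is at most
$$e^{\alpha y}\big(\ell^{O(1)}/n\big)^j,$$
where the implicit constant does not depend on $j$.

Two vertices are joined by at most two paths in $\Gamma$. Hence a path or circuit as in the statement is determined by its excursions, and its ends if it has any, up to $2^{j+1}$ choices. There are $O(\ell^2)$ with no excursion. Now sum over $j$, taking $y=L$ for (a) and (b), and $y=L-x$ for (c). ∎

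**Corollary 4.5.** *If a rule as in Theorem 1.2 has $\mathbb EN=O(n)$, then $N=\mathbb EN+o_{\mathbb P}(n)$.*

*Proof.* By Lemma 4.3, we may assume that only typical circuits are selected. By (F3), vertex-disjoint pairs contribute at most $(1+o(1))(\mathbb EN)^2$ to $\mathbb EN^2$. By Lemma 4.4(a), the other pairs contribute at most $\ell^{O(1)}\mathbb EN$. Apply Chebyshev's inequality. ∎

### 4.2 Segments

**Definition 4.6.**

- (a) A *segment* is an oriented path through light vertices with $2h$ or $2h+1$ edges. In the directed model, it must be a directed path.
- (b) The *mass* of an oriented path $Q$ with first edge $f$ is
$$\lambda(Q)=\frac1{2M}\,e^{-\alpha(w(Q)-w(f))}.$$
- (c) Let $K\subseteq Z_1(G)$ be a subspace. A set $\mathcal B$ of segments is *$q$-captured modulo $K$* if there are subspaces $I(f)\subseteq C_1(G)$ of dimension at most $q$, one for each edge $f$, such that every $Q\in\mathcal B$ satisfies
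$$Q\in K+I(\text{first edge of }Q)+I(\text{last edge of }Q).$$

**Proposition 4.7.** *For each $\varepsilon>0$ there is $p\in(0,1)$ such that, with probability at least $1-\exp(-n^{1/4})$, both of the following hold.*

- *(a) The segments have total mass at most $1+1/k$.*
- *(b) Let $\mathbb F$ be any field, let $K\subseteq Z_1(G)$ have codimension at least $3\varepsilon n$, and let $\mathcal B$ be $2\Lambda^3$-captured modulo $K$. Then the segments outside $\mathcal B$ have mass at least $p$.*

To prove (b), we shall span most of the cycle space by segments which have very few end edges between them. We first need a local estimate, which involves a parameter $\delta>0$.

A *ray* from a half-edge $s$ is a path $\rho$ which begins with $s$, has $h$ edges, has only light vertices and no corners, and satisfies $w(\rho)\ge\gamma h$. Let $\kappa(s)=\sum_\rho e^{-\alpha w(\rho)}$, summed over the rays from $s$.

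A light vertex is *good* if its ball of radius $h+1$, in the subgraph induced by the light vertices, is a tree, and it has a turn $(s,s')$ with $\kappa(s),\kappa(s')\ge\delta$. An edge is *good* if both its ends are good and its weight is at most $1/\delta$. An edge is *dangling* if it is a bridge, one side of which is a tree with at most $1/\delta$ vertices.

**Lemma 4.8.** *For each $\varepsilon>0$ there is $\delta>0$ such that the expected number of edges which are neither good nor dangling is at most $\varepsilon n/2$.*

*Proof.* Choose an edge $g$ uniformly, with ends $x$ and $z$. Explore its neighbourhood to depth $h+2$, stopping at heavy vertices. This reveals $n^{o(1)}$ edges. So, with probability $1-o(1)$, both ends are light, the light part of the exploration is a tree, and the exploration agrees with one in which all partners of half-edges are sampled independently.

On each side of $g$, the continuations without corners then form a Galton–Watson tree with independent weights. Its offspring law has mean $\nu_n'=\nu+o(1/\ell)$ and a bounded moment of order $1+\eta$. It converges to a law with mean $\nu$. In the directed model, the limit has no atom at $0$.

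Consider the martingale of Biggins [6],
$$X_j=(\nu/\nu_n')^j\sum_Pe^{-\alpha w(P)},$$
where $P$ runs over the continuations beyond $x$ with $j$ edges. The von Bahr–Esseen inequality [2] states that $\mathbb E|\sum Y_i|^{1+\eta}\le2\sum\mathbb E|Y_i|^{1+\eta}$ for independent centred $Y_i$. Applying it conditionally on the first $j$ generations gives
$$\mathbb E|X_{j+1}-X_j|^{1+\eta}=O(\varrho^j),$$
uniformly in large $n$, for any fixed $\varrho$ with $\nu\,\mathbb Ee^{-(1+\eta)\alpha w}<\varrho<1$.

It follows that $(X_{h-1},X_h)$ converges in law to $(X,X)$, jointly with any fixed number of generations. Here $X$ is the martingale limit for the limiting tree, and $\mathbb EX=1$. Since $\mathbb P(X=0)<1$ is a fixed point of the offspring generating function, $X>0$ almost surely on survival.

Paths which end at a heavy vertex, or have length below $\gamma h$, contribute $o(1)$ to the expectations of $X_{h-1}$ and $X_h$. Therefore the sum of $\kappa(s)$, over the half-edges $s$ continuing $g$ at $x$, is $X_h+o_{\mathbb P}(1)$. Likewise, the half-edge of $g$ at $z$ has $\kappa=e^{-\alpha w(g)}X_{h-1}+o_{\mathbb P}(1)$. The same statements hold for the other side of $g$.

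The degrees of $x$ and $z$ and the weight of $g$ are tight. If both limiting trees survive, the conditions for $g$ to be good hold for all small $\delta$. If either dies out, which is only possible in the undirected model, then $g$ is dangling for all small $\delta$. Thus
$$\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb P(g\text{ is neither good nor dangling})=0.\qquad∎$$

*Proof of Proposition 4.7.* There are at most $M^2(M\nu_n)^{j-1}$ potential segments with $j$ edges. By (F3), their expected mass is at most $\frac12(1+O(h^2/n))(\nu_n/\nu)^{j-1}$. So the expected total mass is at most $1+o(h/\ell)\le1+1/(2k)$.

We apply (F4) to $2M$ times the total mass, and to the number of edges counted in Lemma 4.8. Both are $n^{o(1)}$-Lipschitz because $\Delta^{O(h)}=n^{o(1)}$. Hence, with the required probability, (a) holds and at most $\varepsilon n$ edges are neither good nor dangling. Fix such a graph. We prove (b) by an auxiliary random construction.

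At each good vertex $x$, fix a turn $(s_x,s_x')$ as in the definition. For each of these half-edges $s$, let $\kappa_s(\rho)=e^{-\alpha w(\rho)}/\kappa(s)$, which is a probability measure on rays. Put $\tau=\delta^{-1/2}e^{-\alpha\gamma h/2}$, so that $\kappa_s(\rho)\le\tau^2$.

We sample from all the $\kappa_s$ at once, using the standard coupling by exponential clocks (see [1]). Give each edge $f$ an independent standard exponential variable $\xi_f$. Let $\rho_s$ be the ray from $s$ which minimises
$$\xi_{\text{last edge of }\rho}\,/\,\kappa_s(\rho).$$
Distinct rays from $s$ have distinct last edges, since they lie in a tree. So $\rho_s$ has law $\kappa_s$, and the minimum is a standard exponential variable.

Form a family $\mathcal P$ of segments as follows. For each good vertex $x$, join $\rho_{s_x}$ and $\rho_{s'_x}$ into a segment with $2h$ edges. For each good edge $g$, extend $g$ at each end by one of the two chosen rays there, obtaining a segment with $2h+1$ edges. At each end, at least one of the two fixed half-edges continues $g$ without a corner, and we pick one in advance.

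**Claim 1.** The span of $\mathcal P$ contains a subspace of $Z_1(G)$ of codimension at most $\varepsilon n$.

*Proof of Claim.* Orient rays away from their starting vertex, and work modulo the span of $\mathcal P$. The two rays at $x$ have a common class $\Phi(x)$. A good edge from $x$ to $z$ has class $\Phi(x)-\Phi(z)$. So every cycle supported on good edges vanishes. No cycle uses a dangling edge, and at most $\varepsilon n$ other edges are not good. ∎

**Claim 2.** Every segment $Q$ satisfies $\mathbb P(Q\in\mathcal P)\le2M\delta^{-2}e^{\alpha/\delta}\lambda(Q)$.

*Proof of Claim.* The segment can only arise from its central vertex or central edge. The two rays used there depend on disjoint sets of clocks, so they are independent. Now use $\kappa(s)\ge\delta$, and the bound $1/\delta$ on the weight of a good edge. ∎

**Claim 3.** The set $Y$ of first and last edges of members of $\mathcal P$ satisfies $\mathbb E|Y|=O(\tau n)$.

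*Proof of Claim.* On average, at most $m\tau$ edges have $\xi_f\le\tau$. The clock of the last edge of $\rho_s$ is at most $\tau^2$ times a standard exponential variable. It therefore exceeds $\tau$ with probability at most $e^{-1/\tau}\le\tau$. ∎

Now let $K$ and $\mathcal B$ be as in (b). The members of $\mathcal P\cap\mathcal B$ lie in $K+\sum_{f\in Y}I(f)$. By Claim 1,
$$3\varepsilon n\le\dim Z_1(G)/K\le\varepsilon n+|\mathcal P\setminus\mathcal B|+2\Lambda^3|Y|.$$
Take expectations and use Claims 2 and 3. Since $\Lambda^3\tau\to0$, we obtain $\varepsilon n\le2M\delta^{-2}e^{\alpha/\delta}\lambda(\mathcal B^c)$. This proves (b). ∎

The constant $p$ can be amplified by using $k$ segments.

**Lemma 4.9.** *Suppose that $G$ satisfies (a) and (b) of Proposition 4.7, and that $K$ has codimension at least $3\varepsilon n$. Let $\mathcal E$ be a set of $k$-tuples of segments. Suppose that fixing any $k-1$ coordinates leaves a set which is $\Lambda^2$-captured modulo $K$. Then $\lambda^{\otimes k}(\mathcal E)=O(k/\Lambda)$.*

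*Proof.* Start with $\mathcal B=\emptyset$. While some $\Lambda^2$-captured set has mass greater than $1/\Lambda$ outside $\mathcal B$, add it to $\mathcal B$. This stops within $2\Lambda$ steps. Summing the corresponding subspaces shows that the final $\mathcal B$ is $2\Lambda^3$-captured. Hence $\lambda(\mathcal B)\le1+1/k-p\le1-p/2$.

By the stopping rule, the members of $\mathcal E$ whose $i$th coordinate lies outside $\mathcal B$ have mass at most $(1+1/k)^{k-1}/\Lambda$. Therefore
$$\lambda^{\otimes k}(\mathcal E)\le(1-p/2)^k+ek/\Lambda=O(k/\Lambda).\qquad∎$$

### 4.3 Switching

*Proof of Theorem 1.2.* By Lemma 4.3, we may assume that the rule selects only typical circuits. Fix $\varepsilon>0$ and, for now, a field. Let $K(G)$ be the span of the selected circuits, and let $\beta(G)=\dim Z_1(G)/K(G)$.

Call a selected circuit *redundant* if it lies in the span of the others, and let $N_{\rm red}$ count such circuits. Let $\mathcal L$ be the event that $G$ has at most $\sqrt n$ loops. The expected number of loops is bounded, so $\mathbb P(\mathcal L)\to1$. We shall prove that, uniformly in the field,
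$$\mathbb E\big[N_{\rm red};\ \mathcal L,\ \beta(G)\ge4\varepsilon n\big]\le n\ell^{O(1)}/\Lambda. \tag{4.2}$$

For each potential admissible circuit with at least $\ell^{3/4}$ edges, fix an edge $e_0$ and a direction of travel. In the directed model, choose these so that the $2hk+1$ edges starting with $e_0$ are traversed forwards. This is possible because one side has at least $\ell^{3/4}/2$ edges.

A *frame* in $G$ consists of the following data.

- A selected circuit $C$.
- Successive edges $e_0,\dots,e_k$ of $C$, with $2h-2$ or $2h-1$ edges between $e_{j-1}$ and $e_j$ for each $j\ge1$.
- Oriented edges $e_0',\dots,e_k'$ of $G$ which are not loops, have light ends, and are vertex-disjoint from each other and from $C$. In the directed model, they carry their own orientation.

We call the $e_j$ and $e_j'$ *marked* edges. Each selected circuit belongs to at most $(2M)^{k+1}$ frames. On $\mathcal L$, each $e_j'$ has $M(1-O(1/\Delta))$ choices, so the circuit belongs to at least $\frac14(2M)^{k+1}$ frames.

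Write the marked edges as ordered pairs of half-edges, $e_j=(s_j,\bar s_j)$ and $e_j'=(s_j',\bar s_j')$. The *switched graph* $G'$ is obtained by replacing them with
$$f_j=(s_j,\bar s_j')\ \text{ of weight }w(e_j),\qquad f_j'=(s_j',\bar s_j)\ \text{ of weight }w(e_j').$$
The frame becomes $k+1$ disjoint oriented paths in $G'$. For $1\le j\le k$, the path $Q_j$ starts with $f_{j-1}'$, follows $C$ and ends with $f_j$; it is a segment. The remaining path $R$ starts with $f_k'$, follows $C$ and ends with $f_0$. These paths determine the frame. Their lengths, omitting first edges, add up to $w(C)\le L$. Thus
$$1\le e^{\alpha L}(2M)^{k+1}\,\lambda(R)\prod_{j=1}^k\lambda(Q_j). \tag{4.3}$$

For each potential frame, switching is a measure-preserving bijection from the weighted graphs containing it to those containing the corresponding paths.

Call a frame *clean* if

- (C1) no selected circuit of $G$ other than $C$ contains two marked edges; and
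- (C2) $G'$ has at most $\Lambda$ eligible paths with both ends among the vertices of the frame.

**Claim 1.** The expected number of frames which are not clean is at most $(2M)^{k+1}n\ell^{O(1)}/\Lambda$.

*Proof of Claim.* Condition on a frame and its weights. Apply Lemma 4.4(a) to $G'$, with $\Gamma=R\cup Q_1\cup\dots\cup Q_k$. By Markov's inequality, (C2) fails with probability at most $\ell^{O(1)}/\Lambda$.

Next apply Lemma 4.4 to $G$, with $\Gamma=C\cup e_0'\cup\dots\cup e_k'$. A circuit violating (C1) has at least one excursion. If it has exactly one, then the rest of it is a path in $\Gamma$ containing two marked edges. This path lies in $C$ and has at least $h$ edges, so its length is at least $\gamma h$. By parts (b) and (c), (C1) fails with probability at most $\ell^{O(1)}(n^{-1}+e^{-\alpha\gamma h})$. The claim now follows from Lemma 4.3. ∎

We next define subspaces which depend only on $G'$. If $u\ne v$ and $G'$ has at most $\Lambda$ eligible paths from $u$ to $v$, let $W(u,v)$ be their span. Otherwise, let $W(u,v)=0$. For oriented edges $f,f'$, put
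$$J(f,f')=\langle f,f'\rangle+W(\operatorname{tail}f,\operatorname{head}f')+W(\operatorname{tail}f',\operatorname{head}f).$$
This has dimension at most $2\Lambda+2$.

**Claim 2.** If a frame is clean, $C$ is redundant and $\beta(G)\ge4\varepsilon n$, then $\beta(G')\ge3\varepsilon n$ and
$$R+\sum_{j=1}^kQ_j\ \in\ K(G')+\sum_{j=0}^kJ(f_j,f_j'). \tag{4.4}$$

*Proof of Claim.* Switching lowers the circuit rank by at most $2k+2$. A selected circuit of $G'$ which is not in $G$ consists of one of the edges $f_j,f_j'$ and an eligible path between its ends. By (C2), there are at most $\Lambda$ such circuits. So $\beta(G')\ge\beta(G)-2k-2-\Lambda\ge3\varepsilon n$.

Write $C$ as a combination of the other selected circuits, and delete the coordinates of the marked edges. A selected circuit with no marked edge is also selected in $G'$, because the rule inspects only the circuit. By (C1), every other term contains exactly one marked edge $uv$. By (C2), what remains of it lies in $W(u,v)$. Finally, what remains of $C$ is $R+\sum_jQ_j-\sum_j(f_j+f_j')$. This gives (4.4). ∎

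Condition (4.4) makes sense for arbitrary oriented paths $R,Q_1,\dots,Q_k$ in $G'$. Here $f_j$ is the last edge of $Q_j$ and $f_j'$ is the first edge of $Q_{j+1}$, with $Q_0=Q_{k+1}=R$. For fixed $R$, let $\mathcal E_R$ be the set of tuples of segments which satisfy it.

**Claim 3.** Fixing any $k-1$ coordinates of $\mathcal E_R$ leaves a set which is $\Lambda^2$-captured modulo $K(G')$.

*Proof of Claim.* Suppose that only $Q_i$ varies. Let $I(f)$ be spanned by the fixed paths, the fixed spaces $J(f_j,f_j')$ with $j\notin\{i-1,i\}$, and the spaces $J(f_{i-1},f)$ and $J(f,f_i')$ for both orientations of $f$. Its dimension is $O(k\Lambda)\le\Lambda^2$. By (4.4), we have $Q_i\in K(G')+I(f_{i-1}')+I(f_i)$. ∎

We now count the frames described in Claim 2. Since switching preserves measure, (4.3) bounds their expected number by
$$e^{\alpha L}(2M)^{k+1}\ \mathbb E\Big[\mathbf 1_{\{\beta(G')\ge3\varepsilon n\}}\sum_R\lambda(R)\,\lambda^{\otimes k}(\mathcal E_R)\Big]. \tag{4.5}$$
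Here $G'$ has the law of the configuration model. The sum is over oriented paths through light vertices with at most $c_0\ell$ edges and, in the directed model, at most two corners. Counting potential paths as before gives $\mathbb E\sum_R\lambda(R)\le\ell^{O(1)}$.

When $G'$ satisfies the conclusions of Proposition 4.7 and $\beta(G')\ge3\varepsilon n$, Claim 3 and Lemma 4.9 give $\lambda^{\otimes k}(\mathcal E_R)=O(k/\Lambda)$. The conclusions of that proposition fail with probability at most $\exp(-n^{1/4})$. This event is negligible, since all the paths are light and so the integrand is always at most $\exp(\ell^{O(1)})$.

Thus (4.5) is at most $(2M)^{k+1}n\ell^{O(1)}/\Lambda$. Adding the bound from Claim 1 and dividing by $\frac14(2M)^{k+1}$ proves (4.2).

The selected circuits which are not redundant are linearly independent. If $\beta(G)<4\varepsilon n$, then $\dim K(G)>r-4\varepsilon n$. So (4.2) and Markov's inequality show that, on $\mathcal L$ and outside an event of probability $\ell^{O(1)}/\Lambda$,
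$$\min(N,r)-4\varepsilon n\le\dim K(G)\le\min(N,r). \tag{4.6}$$

It remains to treat all fields at once. The dimension is the rank of an integer matrix, so it depends only on the characteristic. By a union bound, with high probability (4.6) holds simultaneously in characteristic $0$ and in all prime characteristics $q\le\Lambda^{1/2}$.

For larger primes $q$, take a largest square submatrix which is non-singular over $\mathbb Q$. By Hadamard's inequality, its determinant has absolute value at most $(c_0\ell)^{m/2}$. If the rank drops by $j$ modulo $q$, then $q^j$ divides this determinant. Hence $j=O(n\log\ell/\ell^{1/4})=o(n)$. Since $\varepsilon$ was arbitrary, the theorem follows. ∎

## 5 Limit laws

From now on, the weight law is non-arithmetic unless stated otherwise, and $A=2$.

### 5.1 Counting circuits

Let $U(t)=\sum_{i\ge0}\nu^i\,\mathbb P(T_i\le t)$, which vanishes for $t<0$. The key renewal theorem, applied under $\hat{\mathbb P}$, gives
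$$U(t)\sim\frac{e^{\alpha t}}{\alpha\bar w}\qquad(t\to\infty). \tag{5.1}$$
In particular, $U(t)=O(e^{\alpha t})$ for all $t$.

**Lemma 5.1.** *In each statement, let $t=t_n\to\infty$ be such that the main term has order $n$.*

- *(a) The number of bigons with filling time at most $t$ is $c_4e^{4\alpha t}+o_{\mathbb P}(n)$.*
- *(b) In the undirected model, the number of circuits of length at most $t$ is $e^{\alpha t}/(2\alpha t)+o_{\mathbb P}(n)$.*
- *(c) The number of $t$-triangles is $e^{3\alpha t}/(6\alpha t)+o_{\mathbb P}(n)$.*

*Proof.* All these circuits have length at most $L$. By Corollary 4.5, it suffices to compute expectations. By (4.1), terms with more than $c_0\ell$ edges can be added or removed freely.

If the pairs of half-edges used at $O(\ell)$ successive vertices are chosen independently and uniformly, then they lie at distinct light vertices with probability $1-O(\ell\Delta^{-\eta}+\ell^2\Delta^2/n)$. So the requirement of distinct vertices changes our counts only by a factor $1+o(1)$.

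(a) Consider bigons with ordered sides having $i$ and $j$ edges. The two corners can be chosen in $(1+o(1))M^2\sigma^+\sigma^-$ ways, and the turns in $(M\nu_n)^{i+j-2}$ ways. By (F3), the expectation is asymptotic to $\frac12\sigma^+\sigma^-F(t)^2$, where
$$F(t)=\sum_{i\ge1}\nu^{i-1}\,\mathbb P(\text{a path with weights }w_1,\dots,w_i\text{ is }t\text{-splittable}).$$
The indices $j$ with $T_j\le t$ and $T_i-T_j\le t$ form an interval of integers. The indicator that this interval is non-empty equals its number of elements minus its number of consecutive pairs. Summing over $i\ge0$ gives
$$1+\nu F(t)=U(t)^2-\nu\,\mathbb E\,U(t-w)^2.$$
By (5.1) and dominated convergence,
$$F(t)\sim\frac{\theta\,e^{2\alpha t}}{\nu(\alpha\bar w)^2}. \tag{5.2}$$
This proves (a).

(b) The expectation is asymptotic to $\Psi(t)=\sum_{i\ge1}\nu^i\,\mathbb P(T_i\le t)/(2i)$. By exchangeability of the weights,
$$\int_0^ts\,d\Psi(s)=\frac\nu2\,\mathbb E\big[w\,U(t-w)\big]\sim\frac{e^{\alpha t}}{2\alpha}.$$
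Integration by parts gives $\Psi(t)\sim e^{\alpha t}/(2\alpha t)$.

(c) Every $t$-triangle has length at most $3t$. By (b), it suffices to show, for each fixed $\delta>0$, that on average only $o(n)$ circuits with length in $[5t/2,\,3t-3\delta]$ fail to be $t$-triangles.

For $1\le j\le\sqrt t/4$, consider the three windows
$$\big[\,j\sqrt t+u(t-\delta),\ j\sqrt t+u(t-\delta)+\delta\,\big],\qquad u=0,1,2.$$
If the partial sums along such a circuit meet all three windows for some $j$, then the corresponding vertices cut it into arcs of length at most $t$. Let $E$ be the event that the infinite sequence $(T_i)$ does this for no $j$. By (2.2), the expected number of exceptions is at most $n\ell^{O(1)}\hat{\mathbb P}(E)+o(1)$.

Under $\hat{\mathbb P}$, the probability that some step starting before $3t$ exceeds $\sqrt t/2$ is $O(te^{-\alpha\sqrt t/2})$. Until such a step occurs, the walk first passes each window at distance at least $\sqrt t/2-\delta$ from the next. By Blackwell's renewal theorem, it then hits the next window with conditional probability at least some $c(\delta)>0$. Comparison with independent trials gives
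$$\hat{\mathbb P}(E)\le(1-c(\delta)^3)^{\lfloor\sqrt t/4\rfloor}+O(te^{-\alpha\sqrt t/2})=e^{-\Omega(\sqrt\ell)},$$
as required. ∎

### 5.2 Death times and representatives

*Proof of Theorem 1.1.* Fix $y\in\mathbb R$. For GrPPH, let $t$ solve $c_4e^{4\alpha t}=ne^y$. By Theorem 1.2 and Lemma 5.1(a), the bigons with filling time at most $t$ span a space of dimension $\min(r,ne^y)+o_{\mathbb P}(n)$.

Counting as in Lemma 4.3, the expected number of circuits of types (ii) and (iii) in Lemma 3.2 is at most $\ell^{O(1)}e^{2\alpha t}=o(n)$. The number of bars which have died by time $t$ is $\dim K_t$. Therefore, uniformly in the field,
$$\#\{i:at_i-b_n\le y-\log(r/n)\}=\min(r,ne^y)+o_{\mathbb P}(n). \tag{5.3}$$

For a minimum cycle basis, (5.3) follows in the same way from Lemma 5.1(b), with $e^{\alpha t}=2ne^y\log n$. For the module $Z_1(G)/K_t$ of Lemma 3.3, it follows from Lemma 5.1(c), with $e^{3\alpha t}=2ne^y\log n$.

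The left side of (5.3) is monotone in $y$ and lies between $0$ and $r=O(n)$. Applying (5.3) on a fine finite grid shows that it holds uniformly in $y\in\mathbb R\cup\{\infty\}$. Now substitute $y=x+\log(r/n)$ and divide by $r$, using (F2).

It remains to pass to the submodules given by PPH and Vietoris–Rips homology. For pointwise finite-dimensional modules, the death times of a submodule form a sub-multiset of the death times of the ambient module [4, Theorem 4.2].

At time $s=\sqrt{\log n}$, the ambient module has dimension $r-o_{\mathbb P}(n)$, by (5.3). Only $o_{\mathbb P}(n)$ edges have weight greater than $s$. So, by Lemmas 3.2 and 3.3, the submodule has at least $r-o_{\mathbb P}(n)$ bars. The two multisets of death times thus differ by $o_{\mathbb P}(n)$ elements, and they have the same limit law.

The directed flag complex is treated in Appendix A. ∎

*Proof of Theorem 1.3.* Order the circuits of Lemma 3.2 by the time at which they first appear in its list. Keep each one which is independent of its predecessors, and extend the result to a basis of $Z_1(G)$. This basis contains a basis of every $K_t$, so it is a persistence basis.

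Fix $\varepsilon>0$. By Lemma 5.1(a) and (F2), with high probability some time $t$ from a finite grid has between $(1-\varepsilon)r$ and $r$ bigons with filling time at most $t$. These are among the $r$ earliest bigons. By Theorem 1.2, their number is $\dim K_t+o_{\mathbb P}(n)$. Types (ii) and (iii) supply only $o_{\mathbb P}(n)$ circuits, so our basis contains all but $o_{\mathbb P}(n)$ of these bigons. Letting $\varepsilon\to0$ proves (a).

Part (b) follows in the same way, using Lemma 5.1(b) and the greedy property from Section 2.1. ∎

## 6 Examples

**Example 6.1 (Regular digraphs).** Let all in- and out-degrees equal $d\ge2$, and let the weights be standard exponential. Then
$$\nu=d,\quad \sigma^\pm=\alpha=d-1,\quad \bar w=\frac1d,\quad \theta=\frac{d-1}{2d-1},\quad c_4=\frac{d^2}{2(2d-1)^2}.$$
For $d=2$, we have $r=n+o_{\mathbb P}(n)$. If $t$ is the death time of a uniformly chosen bar of GrPPH, then $\log(9n/2)-4t$ converges in law to a standard exponential variable.

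**Example 6.2 (Erdős–Rényi graphs).** For $c>1$, the graph $G(n,c/n)$ is uniform given its degrees, and these satisfy Assumption 2.1 in probability, with $\nu=c$. For standard exponential weights, $\alpha=c-1$. If $t$ is the death time of a uniformly chosen degree one Vietoris–Rips bar, then $\log(2r\log n)-3(c-1)t$ has the same exponential limit.

**Example 6.3 (Unweighted regular graphs).** Theorem 1.2 and Corollary 4.5 allow unit weights. Take a random $d$-regular graph with $d\ge3$, and any sequence $j=j_n$. Over every field, the circuits with at most $j$ edges span a space of dimension
$$\min\left\{\Big(\frac d2-1\Big)n,\ \sum_{i\le j}\frac{(d-1)^i}{2i}\right\}+o_{\mathbb P}(n).$$
When the sum is much larger than $n$, this follows by monotonicity. Hence, for each $\varepsilon>0$, with high probability all but $\varepsilon n$ members of a minimum cycle basis have length $\log_{d-1}(n\log n)+O_\varepsilon(1)$. For these members, this closes the factor of two noted in the introduction.

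## Appendix A The directed flag complex

Grounded directed flag homology [9, Appendix A] is defined like GrPPH, except that $B_t$ is spanned only by the triangles $av+vb-ab$. Call a bigon *flag-filled at time $t$* if one side has length at most $t$ and the other is $t$-splittable.

The retraction in Lemma 3.2 uses only triangles. So the module is again of the form $Z_1(G)/K_t$, and $K_t$ contains the flag-filled bigons.

Conversely, modulo circuits of type (iii), $K_t$ is spanned by differences $P-P'$ in which $P$ is a $t$-splittable walk and $P'$ is a directed path of length at most $t$. The induction in Lemma 3.2 preserves this form. Hence $K_t$ lies in the span of the flag-filled bigons and the circuits of types (ii) and (iii). When $e^{3\alpha t}$ has order $n$, the expected number of circuits of those two types is at most $n^{2/3}\ell^{O(1)}$.

Count as in Lemma 5.1(a), distinguishing the short side. Bigons with two short sides are counted twice, but they contribute only $O(e^{2\alpha t})$. By (5.1) and (5.2), the expected number of flag-filled bigons is asymptotic to
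$$\sigma^+\sigma^-\,\frac{U(t)-1}{\nu}\,F(t)\sim c_3e^{3\alpha t}.$$
Corollary 4.5 and Theorem 1.2 now give (5.3) with $a=3\alpha$ and $b_n=\log(r/c_3)$. This completes the proof of Theorem 1.1. ∎

## References

1. O. Angel and Y. Spinka, *Pairwise optimal coupling of multiple random variables*, arXiv:1903.00632.
2. B. von Bahr and C.-G. Esseen, *Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$*, Ann. Math. Statist. 36 (1965).
3. J. Baron and J. Kahn, *On the cycle space of a random graph*, Random Structures Algorithms 54 (2019).
4. U. Bauer and M. Lesnick, *Induced matchings and the algebraic stability of persistence barcodes*, J. Comput. Geom. 6 (2015).
5. S. Bhamidi, R. van der Hofstad and G. Hooghiemstra, *Universality for first passage percolation on sparse random graphs*, Ann. Probab. 45 (2017).
6. J. D. Biggins, *Martingale convergence in the branching random walk*, J. Appl. Probab. 14 (1977).
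7. O. Bobrowski and P. Skraba, *On the universality of random persistence diagrams*, arXiv:2207.03926; and *Universality in random persistent homology and scale-invariant functionals*, arXiv preprint (2024).
8. T. Chaplin, *First Betti number of the path homology of random directed graphs*, arXiv:2111.13493.
9. T. Chaplin, H. A. Harrington and U. Tillmann, *Grounded persistent path homology: a stable, topological descriptor for weighted digraphs*, arXiv preprint (2022).
10. N. Chen and M. Olvera-Cravioto, *Directed random graphs with given degree distributions*, Stoch. Syst. 3 (2013).
11. S. Chowdhury and F. Mémoli, *Persistent path homology of directed networks*, Proc. SODA (2018).
12. A. Coja-Oghlan, A. A. Ergür, P. Gao, S. Hetterich and M. Rolvien, *The rank of sparse random matrices*, arXiv:1906.05757.
13. B. DeMarco, A. Hamm and J. Kahn, *On the triangle space of a random graph*, J. Comb. 4 (2013).
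14. E. Gasparovic, M. Gommel, E. Purvine, R. Sazdanovic, B. Wang, Y. Wang and L. Ziegelmeier, *A complete characterization of the 1-dimensional intrinsic Čech persistence diagrams for metric graphs*, arXiv:1702.07379.
15. A. Grigor'yan, Y. Lin, Y. Muranov and S.-T. Yau, *Homologies of path complexes and digraphs*, arXiv:1207.2834.
16. M. Hino and S. Kanazawa, *Limit theorems for persistent homology of multiparameter complex processes*, arXiv:2610.12197.
17. Y. Hiraoka, T. Shirai and K. D. Trinh, *Limit theorems for persistence diagrams*, Ann. Appl. Probab. 28 (2018).
18. S. Janson, *The probability that a random multigraph is simple*, Combin. Probab. Comput. 18 (2009).
19. S. Janson and M. Luczak, *A new approach to the giant component problem*, Random Structures Algorithms 34 (2009).
20. N. Linial and Y. Peled, *On the phase transition in random simplicial complexes*, Ann. of Math. 184 (2016).
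21. A. Lubotzky, R. Phillips and P. Sarnak, *Ramanujan graphs*, Combinatorica 8 (1988).
22. B. D. McKay, N. C. Wormald and B. Wysocka, *Short cycles in random regular graphs*, Electron. J. Combin. 11 (2004), R66.
23. M. Rajković, *Persistent A-homotopy of networks: free groups and periodic structures*, arXiv:2611.09967.
24. Ž. Virk, *1-dimensional intrinsic persistence of geodesic spaces*, arXiv:1709.05164.
25. N. C. Wormald, *Models of random regular graphs*, in Surveys in Combinatorics, Cambridge University Press (1999).
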